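\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\mbE}{\mathbb E}
\newcommand{\mbL}{\mathbb L}
\newcommand{\mbP}{\mathbb P}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\lra}{\longrightarrow}

\title{Tautological relations and products of divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

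\begin{document}

\begin{abstract}
We give a short proof of the theorem of Buryak and Shadrin that their tautological relations on $\oM_{g,n+m}$ hold for $n=1$ and all $g$ and $m$. The proof does not use virtual localization. We construct a vector bundle of rank $2g+m-1$ on $\oM_{g,m+1}$ whose Chern roots are explicit divisor classes. A natural section shows that the product of these classes is zero for $m\ge 2$ and is $\lambda_g\DR_g(1,-1)$ for $m=1$. The relations follow by expanding this product in a telescoping sum.
\end{abstract}

\maketitle

\section{Introduction}

Intersection theory on the moduli spaces $\oM_{g,n}$ of stable curves attaches two integrable systems to a cohomological field theory: the Dubrovin--Zhang hierarchy, see~\cite{DZ01}, and the double ramification (DR) hierarchy, see~\cite{Bur15}. In~\cite{BS24}, extending~\cite{BGR19,BHIS22}, Buryak and Shadrin reduced the polynomiality of the first hierarchy and its equivalence to the second one to three conjectural families of relations on $\oM_{g,n+m}$, for $m\ge 2$, $m=1$, and $m=0$. Their main theorem, \cite[Theorem~2.2]{BS24}, establishes all three families for $n=1$ and arbitrary~$g$.

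Two proofs of this theorem are known to us, and both rest on the virtual localization formula for stable relative maps to $\mbP^1$; see~\cite{GV05}.
\begin{itemize}
\item In~\cite{BS24}, the case $m\ge 2$ is derived by an induction from the Liu--Pandharipande relations, which were obtained in~\cite{LP11} by localization. The case $m=1$ needs a second localization, a second induction, and a formula from~\cite{BSSZ15}.
\item In~\cite{BLS24}, Blot, Lewa\'nski, and Shadrin reduced the conjectures, for all $n$, to the so-called \emph{master relation}. Blot, Sauvaget, and Shadrin then proved it by localization in~\cite{BSS25}.
\end{itemize}
Other methods gave the relations in the Gorenstein quotient; see~\cite{Gub22,BLS24}.

In this paper, we prove the theorem (Theorem~\ref{theorem:main} below) using a single line bundle on the universal curve. The new ingredient is the following formula (Theorem~\ref{theorem:product}). Let $D_h\subset\oM_{g,m+1}$ be the divisor of curves on which a node cuts off a subcurve of genus $h$ whose only marked point is the first one, and put $t_h:=\psi_1-D_1-\cdots-D_h$. Then
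$$
t_0^2\,t_1^2\cdots t_{g-1}^2\,t_g^{m-1}=
\begin{cases}
\lambda_g\DR_g(1,-1)&\text{if $m=1$},\\
0&\text{if $m\ge 2$}.
\end{cases}
$$
The two sides are two computations of one Euler class, by the Grothendieck--Riemann--Roch formula and by the zeros of a section. The relations of Buryak and Shadrin then follow by formal manipulations.

\begin{example}
For $g=1$, the formula reads $\lambda_1\DR_1(1,-1)=\psi_1^2$. For $g=2$, let $\iota$ be the gluing map from $\oM_{1,2}\times\oM_{1,2}$ onto $D_1$. Since $\dim\oM_{1,2}=2$, we obtain
$$
\lambda_2\DR_2(1,-1)=\psi_1^2(\psi_1-D_1)^2=\psi_1^4-\iota_*(\psi_1^2\otimes\psi_1),
$$
which is the genus $2$ case of the conjecture from~\cite{BHIS22}.
\end{example}

To our knowledge, the product formula has not appeared before, but several ideas that we use have. Over smooth curves, our section is a variant of the one behind Mumford's relation $\sum(-1)^i\lambda_i\psi_1^{g-i}=0$; see~\cite{Mum83}. Adding a second Hodge-type bundle in order to cancel the Hodge classes imitates~\cite{LP11}. For $m=1$, our line bundle is the usual twist extending the Abel map, see~\cite{CE07,HKP18}, and the DR cycle is described as a degeneracy class in~\cite{Dud18,HKP18}. Finally, the relation produced by our telescoping sum is the $n=1$ master relation, and it is due to~\cite{BLS24} that this relation suffices. Our derivation of that implication is the standard uniqueness argument for a Birkhoff factorization; \textit{cf.}~\cite{CK00}.

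We do not treat $n\ge 2$. In particular, we do not reprove the general result of~\cite{BSS25} or the separate genus $0$ statement \cite[Theorem~2.3]{BS24}.

\subsection*{Organization of the paper}
Section~\ref{section:relations} contains the definitions and the statements. We prove the product formula in Section~\ref{section:product} and deduce the theorem of Buryak and Shadrin in Section~\ref{section:main}.

\subsection*{Notation and conventions}
\begin{itemize}
\item We work over $\mathbb C$, in the Chow rings $\CH^*$ with rational coefficients. All relations therefore hold in cohomology as well. A divisor and its class are denoted by the same letter.
\item We write $\mbL_i$ for the cotangent line bundles and $\mbE$ for the Hodge bundle, so that $\psi_i=c_1(\mbL_i)$ and $\lambda_i=c_i(\mbE)$.
\item Whenever $\oM_{g,n}$ appears, we assume $2g-2+n>0$. Terms of a sum that violate this condition are omitted.
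\end{itemize}

\section{The relations in the case $n=1$}\label{section:relations}

\subsection{The double ramification cycle}

For $g\ge 1$, we set
$$
\Lambda_g:=\lambda_g\DR_g(1,-1)\in\CH^{2g}(\oM_{g,2}).
$$
The only fact about the DR cycle that we need is its standard description over the locus $\cM^\ct_{g,2}$ of curves of compact type. Let $J\to\cM^\ct_{g,2}$ be the universal Jacobian of line bundles of multidegree zero, and let $E\subset J$ be its zero section. Let $\sigma$ be the unique section of $J$ that sends a smooth curve $(C,x_1,x_2)$ to $\cO_C(x_1-x_2)$. Then, see~\cite{MW13} or \cite[Theorem~1.3]{Hol21},
\begin{equation}\label{eq:DR}
\left.\DR_g(1,-1)\right|_{\cM^\ct_{g,2}}=\sigma^*[E].
\end{equation}
This determines $\Lambda_g$, because $\lambda_g$ annihilates every class supported on the complement of $\cM^\ct_{g,2}$. Indeed, the pullback of $\mbE$ to $\oM_{g-1,4}$ has a trivial quotient, given by the residue at the node.

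\subsection{The theorem of Buryak and Shadrin}

Let
$$
\iota_h\colon\oM_{h,2}\times\oM_{g-h,m+1}\lra\oM_{g,m+1}
$$
glue the second marked point of the first curve to the first marked point of the second curve. We write $\alpha\diamond\beta:=\iota_{h*}(\alpha\otimes\beta)$; this operation is associative. Let $\rho\colon\oM_{g,2}\to\oM_{g,1}$ forget the second marked point.

\begin{definition}
For $g,m,d\ge 0$, we set
$$
B^m_{g,d}:=\sum_{k\ge 1}(-1)^{k-1}\sum
\psi_1^{d_1}|_{\oM_{g_1,2}}\diamond\cdots\diamond\psi_1^{d_{k-1}}|_{\oM_{g_{k-1},2}}\diamond\psi_1^{d_k}|_{\oM_{g_k,m+1}}\in\CH^d(\oM_{g,m+1}).
$$
The inner sum runs over all $g_i,d_i\ge 0$ such that $\sum g_i=g$, $\sum d_i+k-1=d$, and
\begin{equation}\label{eq:admissible}
d_i+\cdots+d_k+k-i\le 2(g_i+\cdots+g_k)+m-2,\qquad 2\le i\le k.
\end{equation}
For $g,k\ge 1$, we set
$$
A^1_{g,2g+k-1}:=\sum_{\substack{g_1,\ldots,g_k\ge 1\\g_1+\cdots+g_k=g}}\left(\prod_{i=1}^k\frac{g_i}{g_1+\cdots+g_i}\right)\Lambda_{g_1}\diamond\cdots\diamond\Lambda_{g_k},
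$$
and for $d\ge 2g-1$, we set $A^0_{g,d}:=\rho_*A^1_{g,d+1}$.
\end{definition}

These are the $n=1$ classes of~\cite{BS24}, as displayed in \cite[Example~1.1]{BS24}, except that we read the chains from the opposite end. The three parts of the next theorem are Conjectures 1, 2, and 3 of~\cite{BS24} for $n=1$.

\begin{theorem}[\textit{cf.} {\cite[Theorem~2.2]{BS24}}]\label{theorem:main}
Let $g,m\ge 0$ and $d\ge 2g+m-1$.
\begin{enumerate}
\item If $m\ge 2$, then $B^m_{g,d}=0$.
\item If $m=1$, then $B^1_{g,d}=A^1_{g,d}$.
\item If $m=0$, then $B^0_{g,d}=A^0_{g,d}$.
\end{enumerate}
\end{theorem}

\subsection{A product formula}

Let $m\ge 1$. For a curve $(C,x_1,\ldots,x_{m+1})$ from $\oM_{g,m+1}$, we write $p:=x_1$ and $Q:=x_2+\cdots+x_{m+1}$. We call a node of $C$ \emph{dividing} if it separates $p$ from all points of $Q$. The dividing nodes cut $C$ into a chain of connected subcurves,
\begin{equation}\label{eq:chain}
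C=C_1\cup\cdots\cup C_k,\qquad p\in C_1,\quad Q\subset C_k.
\end{equation}
By stability, $C_1,\ldots,C_{k-1}$ have positive genus, so a dividing node is determined by the genus $h$ of the side containing $p$. Hence $\iota_h$ is an isomorphism onto a smooth divisor $D_h$, $1\le h\le g$. The exception is $m=1$, $h=g$, where there is no such node and we put $D_g:=0$. Define
$$
t_h:=\psi_1-D_1-\cdots-D_h\in\CH^1(\oM_{g,m+1}),\qquad 0\le h\le g.
$$

\begin{theorem}\label{theorem:product}
On $\oM_{g,m+1}$ with $m\ge 2$, we have $t_0^2\cdots t_{g-1}^2\,t_g^{m-1}=0$. On $\oM_{g,2}$, we have
\begin{equation}\label{eq:product}
t_0^2\cdots t_{g-1}^2=\Lambda_g,\qquad (t_{g-1}+\psi_2)\Lambda_g=0,\qquad (t_0+\cdots+t_{g-1})\Lambda_g=0.
\end{equation}
\end{theorem}

\section{Proof of Theorem~\ref{theorem:product}}\label{section:product}

\subsection{A line bundle on the universal curve}

Let $\pi\colon\cC\to\oM_{g,m+1}$ be the universal curve and $\omega$ its relative dualizing sheaf. We view $p$ and $Q$ as divisors on the smooth stack $\cC$. We have $\pi^*D_h=X_h+Y_h$, where $X_h$ is the side of the node containing $p$ and $Y_h$ is the side containing $Q$ (both are zero if $D_h=0$). Consider the line bundle
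$$
L:=\cO_{\cC}(p-Q-Y_1-\cdots-Y_g)\otimes\pi^*\mbL_1.
$$
The last factor makes $L$ trivial along $p$.

\begin{lemma}\label{lemma:fibers}
Let $C$ be a fiber of $\pi$.
\begin{enumerate}
\item We have $H^0(C,L(-p))=0$ and $H^0(C,L^{-1}(-Q))=0$.
\item If $L|_C$ has a nonzero section, then $m=1$ and this section vanishes nowhere.
\end{enumerate}
\end{lemma}

\begin{proof}
In the chain~\eqref{eq:chain}, let $Q_i\in C_i$ and $p_{i+1}\in C_{i+1}$ be the two points that are glued together, and put $p_1:=p$, $Q_k:=Q$. Suppose that the node $Q_i=p_{i+1}$ corresponds to $D_h$. Since $\cO(-Y_h)|_C\cong\cO(X_h)|_C$, this bundle restricts to $\cO(-Q_i)$ on $C_i$, to $\cO(p_{i+1})$ on $C_{i+1}$, and to the trivial bundle on the other pieces. Therefore,
\begin{equation}\label{eq:restriction}
L|_{C_i}\cong\cO_{C_i}(p_i-Q_i),\qquad 1\le i\le k.
\end{equation}

(1) A section of $L|_C$ that vanishes at $p_i$ restricts to a section of $\cO_{C_i}(-Q_i)$. So it is zero on $C_i$, and then it vanishes at $p_{i+1}$. Starting from $i=1$, we get the first claim. The second claim follows in the same way, starting from $i=k$.

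(2) By part (1), a nonzero section does not vanish at $p_1$. Suppose that it does not vanish at $p_i$. By~\eqref{eq:restriction}, it gives a function $f\colon C_i\to\mbP^1$ that vanishes on $Q_i$ and whose only pole is a simple pole at $p_i$. Thus $f$ is an isomorphism on the irreducible component $P$ containing $p_i$, and it is constant on each connected component of $\overline{C_i\setminus P}$. As $f|_P$ is injective, each of these components meets $P$ in exactly one point.

Let $z\in P$ be the zero of $f|_P$. If one of these components were attached at $z$, then it would contain $Q_i$, and $z$ would be a dividing node inside $C_i$, which is impossible. Hence $f^{-1}(0)=\{z\}$ and $Q_i=z$. So the section vanishes nowhere on $C_i$, and in particular not at $p_{i+1}$. We continue along the chain, and for $i=k$, we find that $Q$ is a single point.
\end{proof}

By part (1) of the lemma and Serre duality, $H^0(C,L(-p))=H^1(C,\omega\otimes L(Q))=0$ for every fiber. Therefore,
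$$
V:=R^1\pi_*L(-p)\qquad\text{and}\qquad W:=\pi_*(\omega\otimes L(Q))
$$
are vector bundles, of ranks $g+m-1$ and $g$, and their formation commutes with base change. We compute the top Chern class of $V\oplus W$ in two ways.

\subsection{The Chern roots}

\begin{lemma}\label{lemma:ch}
We have $\ch(V\oplus W)=2e^{t_0}+\cdots+2e^{t_{g-1}}+(m-1)e^{t_g}$.
\end{lemma}

\begin{proof}
Put $K:=c_1(\omega(p+Q))$ and $\tau_h:=\pi^*\psi_1-Y_1-\cdots-Y_h$. The first Chern classes of $L(-p)$ and $\omega\otimes L(Q)$ are $\tau_g-Q$ and $\tau_g-Q+K$.

Let $S\subset\cC$ be the locus of marked points and nodes. The residue trivializes $\omega(p+Q)^{\otimes 2}$ along $S$, so $K$ annihilates every class supported on $S$. Outside $S$, the relative cotangent sheaf is $\omega(p+Q)$, so the relative Todd class $\td_\pi$ differs from $K/(e^K-1)$ by a class supported on $S$. The Grothendieck--Riemann--Roch formula therefore gives
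$$
\ch(V\oplus W)=\pi_*\left(e^{\tau_g-Q}(e^K-1)\,\td_\pi\right)=\pi_*\left(Ke^{\tau_g}\right).
$$

Let $r_h:=2(g-h)+m-1$. The degree of $K$ is $r_0$ on the fibers of $\pi$ and $r_h$ on the fibers of $Y_h\to D_h$. Thus $\pi_*K=r_0$ and $\pi_*(KY_h)=r_hD_h$. For $j\le h$, we have $X_j\cap Y_h\subset S$, and hence
$$
KY_h\cdot Y_j=KY_h\cdot\pi^*D_j.
$$
The difference $e^{\tau_h}-e^{\tau_{h-1}}$ is $Y_h$ times a power series in $\pi^*\psi_1,Y_1,\ldots,Y_h$. After multiplying by $K$, we can replace each $Y_j$ in this series with $\pi^*D_j$, and the projection formula gives
$$
\pi_*\left(K(e^{\tau_h}-e^{\tau_{h-1}})\right)=r_h\left(e^{t_h}-e^{t_{h-1}}\right),\qquad 1\le h\le g.
$$
It remains to add these equations to $\pi_*(Ke^{\tau_0})=r_0e^{t_0}$ and to note that $r_h-r_{h+1}=2$ and $r_g=m-1$.
\end{proof}

Since the Chern character determines the rational Chern classes, we obtain
\begin{equation}\label{eq:euler}
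c_{g+m-1}(V)\,c_g(W)=t_0^2\cdots t_{g-1}^2\,t_g^{m-1}.
\end{equation}

\subsection{The zeros of a section}

As $L$ is trivial along $p$, the sequence $0\to L(-p)\to L\to L|_p\to 0$ gives, after any base change, an exact sequence
$$
0\lra\pi_*L\lra\cO\stackrel{s}{\lra}V.
$$
Thus the zero scheme $Z$ of the section $s$ of $V$ is the largest closed substack over which $L$ has a section equal to $1$ along $p$.

Suppose $m\ge 2$. Then $Z$ is empty by Lemma~\ref{lemma:fibers}(2). So $c_{g+m-1}(V)=0$, and~\eqref{eq:euler} proves the theorem in this case.

Suppose $m=1$. By Lemma~\ref{lemma:fibers}(2), the bundle $L$ is trivial on $\pi^{-1}(Z)$. Regarding $Q$ as a section of $\pi$, we get
$$
W|_Z\cong\pi_*\omega(Q)|_Z=\mbE|_Z,\qquad V|_Z\cong R^1\pi_*\cO(-p)|_Z=\mbE^\vee|_Z,\qquad (Q^*L)|_Z\cong\cO_Z.
$$
The class $c_g(V)$ is the pushforward of a class on $Z$. Hence $c_g(W)c_g(V)=\lambda_gc_g(V)$, and $c_g(V)$ is annihilated by
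$$
c_1(Q^*L)=t_{g-1}+\psi_2\qquad\text{and}\qquad c_1(V\oplus W)=2(t_0+\cdots+t_{g-1}).
$$
In view of~\eqref{eq:euler}, all three equations~\eqref{eq:product} will follow once we show that $\lambda_gc_g(V)=\Lambda_g$. By~\eqref{eq:DR}, it is enough to check that $c_g(V)=\sigma^*[E]$ on $\cM^\ct_{g,2}$.

On a curve of compact type, $p_i$ and $Q_i$ lie on the same irreducible component of $C_i$, since otherwise $C_i$ would contain a dividing node. So $L$ has multidegree zero by~\eqref{eq:restriction}. It is therefore the pullback under $\sigma$ of the Poincar\'e bundle $\cP$, normalized to be trivial along $p$. A nonzero section of a line bundle of multidegree zero vanishes nowhere. Hence the construction of $V$ and $s$ can be carried out over $J$, with $\cP$ in place of $L$, and the resulting zero scheme is the locus over which $\cP$ is trivial, that is, $E$. As $E$ has codimension $g$ in the smooth stack $J$, we get $[E]=c_g(R^1\pi_*\cP(-p))$. Pulling back under $\sigma$ gives $\sigma^*[E]=c_g(V)$, as required.\qed

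\section{Proof of Theorem~\ref{theorem:main}}\label{section:main}

\subsection{A telescoping sum}

Let $m\ge 1$. The pullback $\iota_h^*D_j$ is equal to $D_j\otimes 1$ for $j<h$, to $-\psi_2\otimes 1-1\otimes\psi_1$ for $j=h$, and to $1\otimes D_{j-h}$ for $j>h$. Hence
$$
\iota_h^*t_j=t_j\otimes 1\quad\text{for $j<h$},\qquad \iota_h^*t_j=(t_{h-1}+\psi_2)\otimes 1+1\otimes t_{j-h}\quad\text{for $j\ge h$}.
$$
Using the first two equations in~\eqref{eq:product} on $\oM_{h,2}$, we obtain, for any $a\ge 0$ and any polynomial~$F$,
\begin{equation}\label{eq:splitting}
D_h\cdot t_0^2\cdots t_{h-1}^2\cdot t_{h-1}^a\,F(t_h,\ldots,t_g)=\left(\Lambda_h(-\psi_2)^a\right)\diamond F(t_0,\ldots,t_{g-h}).
\end{equation}

The next relation is the $n=1$ master relation of~\cite{BLS24,BSS25}; for $m=1$, it is \cite[Theorem~5.3]{BS24}.

\begin{lemma}\label{lemma:telescope}
For $m\ge 1$ and $d\ge 2g+m-1$, we have on $\oM_{g,m+1}$
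$$
\psi_1^d-\sum_{h\ge 1}\;\sum_{\substack{a,b\ge 0\\a+b=d-2h-1}}\left(\Lambda_h(-\psi_2)^a\right)\diamond\psi_1^b|_{\oM_{g-h,m+1}}=\delta_{m,1}\,\Lambda_g(-\psi_2)^{d-2g}.
$$
\end{lemma}

\begin{proof}
Put $T_h:=t_0^2\cdots t_{h-1}^2\,t_h^{d-2h}$ for $0\le h\le g$. Then $T_0=\psi_1^d$, and $T_g$ is the right-hand side by Theorem~\ref{theorem:product} (recall that $t_g=t_{g-1}$ if $m=1$). Since $t_{h-1}-t_h=D_h$, we have
$$
T_{h-1}-T_h=t_0^2\cdots t_{h-1}^2\left(t_{h-1}^{d-2h}-t_h^{d-2h}\right)=D_h\cdot t_0^2\cdots t_{h-1}^2\sum_{a+b=d-2h-1}t_{h-1}^at_h^b.
$$
Now apply~\eqref{eq:splitting} and sum over $h$.
\end{proof}

\subsection{The case $m\ge 2$}

For $m\ge 0$, let $\cH^m:=\prod_g\CH^*(\oM_{g,m+1})$. The operation $\diamond$ makes $\cH^1$ an associative algebra, to which we adjoin a unit $1$, and it makes every $\cH^m$ a left module. We give a class from $\CH^d(\oM_{g,m+1})$ the \emph{weight} $d-(2g+m-2)$, and we give the unit the weight $0$. The weight is additive under $\diamond$. We write $x=x_++x_-$, where $x_+$ collects the terms of positive weight and $x_-$ those of nonpositive weight.

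Consider the elements
$$
\Psi^m:=\sum_{g,d}\psi_1^d|_{\oM_{g,m+1}}\in\cH^m,\qquad B^m:=\sum_{g,d}B^m_{g,d}\in\cH^m,\qquad R:=\sum_{h\ge 1,\,a\ge 0}\Lambda_h(-\psi_2)^a\in\cH^1.
$$
Theorem~\ref{theorem:main} is a formula for $B^m_+$. Note that $\Lambda_h(-\psi_2)^a$ has weight $a+1$, so $R=R_+$.

Condition~\eqref{eq:admissible} says that the product of the factors numbered $i,\ldots,k$ has nonpositive weight. Splitting off the first factor, we can thus restate the definition of $B^m$ as
\begin{equation}\label{eq:recursion}
B^m=\Psi^m-\Psi^1\diamond B^m_-,\qquad\text{or equivalently}\qquad B^m_++(1+\Psi^1)\diamond B^m_-=\Psi^m.
\end{equation}
Lemma~\ref{lemma:telescope} says that
$$
\left((1-R)\diamond\Psi^m\right)_+=\delta_{m,1}R,\qquad m\ge 1.
$$
In particular, the element $N:=(1-R)\diamond(1+\Psi^1)$ satisfies $N_+=-R+R=0$. Multiplying~\eqref{eq:recursion} on the left by $1-R$, we get
$$
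(1-R)\diamond B^m_++N\diamond B^m_-=(1-R)\diamond\Psi^m.
$$
The first summand on the left has only positive weights, and the second has only nonpositive weights. Therefore,
\begin{equation}\label{eq:solution}
(1-R)\diamond B^m_+=\delta_{m,1}R,\qquad m\ge 1.
\end{equation}
All terms of $R$ have positive genus, so $1-R$ is invertible. Hence $B^m_+=0$ for $m\ge 2$.

\subsection{The case $m=1$}

All terms of $R\diamond B^1_+$ have weight at least $2$, so the weight $1$ part of~\eqref{eq:solution} is
$$
B^1_{g,2g}=\Lambda_g=A^1_{g,2g}.
$$
It remains to check that $\psi_1B^1_{g,d}=B^1_{g,d+1}$ and $\psi_1A^1_{g,d}=A^1_{g,d+1}$ for $d\ge 2g$. The first equation holds because $d_1$ does not occur in~\eqref{eq:admissible}, while these inequalities force $d_1\ge 1$ in every term of $B^1_{g,d+1}$.

For the second equation, note that $t_0+\cdots+t_{g-1}=g\psi_1-\sum_h(g-h)D_h$ and that $D_h\Lambda_g=\Lambda_h\diamond\Lambda_{g-h}$ by~\eqref{eq:product} and~\eqref{eq:splitting}. So the last equation in~\eqref{eq:product} becomes
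$$
\psi_1\Lambda_g=\sum_{h=1}^{g-1}\frac{g-h}{g}\,\Lambda_h\diamond\Lambda_{g-h},
$$
which recovers a special case of \cite[Theorem~4]{BSSZ15}. Applying this to the first factor of each term of $A^1_{g,d}$ produces exactly the terms of $A^1_{g,d+1}$, with their coefficients.

\subsection{The case $m=0$}

The map $\rho_*\colon\cH^1\to\cH^0$ preserves the weight and commutes with left multiplication by $\cH^1$. By the string equation, $\rho_*\Psi^1=\Psi^0$. Hence $\rho_*B^1$ satisfies Equation~\eqref{eq:recursion} for $m=0$. By induction on the genus, that equation has only one solution, so $\rho_*B^1=B^0$. For $d\ge 2g-1$, we conclude that
$$
B^0_{g,d}=\rho_*B^1_{g,d+1}=\rho_*A^1_{g,d+1}=A^0_{g,d}.
$$
Theorem~\ref{theorem:main} is proved.\qed

\end{document}
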